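\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dlog}{dlog}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[A short proof of the extension theorem for one-forms]
{A short proof of the extension theorem for one-forms on $F$-regular singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
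We give a short proof of the theorem of Kawakami and Sato that one-forms on a
strongly $F$-regular variety extend to every birational model with logarithmic
poles. We restate the problem in terms of the local cohomology of the structure
sheaf. In this form it reduces to surfaces over a perfect field, where it is
settled by computing one Euler characteristic in two ways.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A one-form on the smooth locus of a normal variety $X$ is a rational form on each
birational model of $X$, and one would like its poles there to be at worst
logarithmic. To make this precise, we work over a perfect field and consider a
proper birational morphism $f\colon Y\to X$ with reduced exceptional divisor $E$.
Write $\Omega^{[1]}_X$ for the sheaf of one-forms that are regular on the smooth
locus of $X$, and $\Omega^{[1]}_Y(\log E)$ for the sheaf of one-forms that are
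logarithmic on the simple normal crossing locus of $(Y,E)$. The
\emph{logarithmic extension theorem for one-forms} holds on $X$ if
\[
f_*\Omega^{[1]}_Y(\log E)=\Omega^{[1]}_X
\]
for every such $f$.

Over $\mathbb{C}$ this is true for log canonical singularities \cite{GKKP}.
In positive characteristic, Graf \cite{Gra} studied surfaces and found klt
counterexamples. Kawakami and Sato then showed that strong $F$-regularity suffices
in every dimension. Our purpose is to give a simpler proof of their theorem.

\begin{theo}[{\cite[Theorem A]{KS25}}]\label{thm:A}
The logarithmic extension theorem for one-forms holds on every strongly
$F$-regular variety over a perfect field of characteristic $p>0$.
\end{theo}

The method also gives the following statement, which contains both the general form
\cite[Theorem 3.2]{KS25} of Theorem \ref{thm:A} and the later generalization
\cite[Theorem B]{Kaw26b}. The terms are recalled in Section \ref{sec:prelim}.

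\begin{theo}\label{thm:B}
Let $X$ be a normal variety over a perfect field of characteristic $p>0$ such that
\begin{enumerate}
\item[\textup{(1)}] its two-dimensional local rings are $F$-pure and $F$-rational,
\item[\textup{(2)}] its three-dimensional local rings are quasi-$F$-injective, and
\item[\textup{(3)}] Serre's condition $(S_4)$ holds.
\end{enumerate}
Then the Cartier operator maps $Z\Omega^{[1]}_X$ onto $\Omega^{[1]}_X$, and the
logarithmic extension theorem for one-forms holds on $X$.
\end{theo}

Theorem \ref{thm:B} can therefore replace \cite[Theorem 3.2]{KS25} in the
applications to klt threefolds and Frobenius liftability given there. We neither use
nor reprove \cite[Theorem D]{KS25}, which treats forms of all degrees in
dimension two.

\subsection{Earlier proofs}
We know of two proofs of Theorem \ref{thm:A}. Both start from Kawakami's criterion
\cite[Theorem A]{Kaw26a}, by which it suffices to show that
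$C\colon Z\Omega^{[1]}_X\to\Omega^{[1]}_X$ is surjective. Both then use depth to
pass to the local ring $R$ at a point of codimension two. The difficulty lies
there: the residue field is imperfect in general, and $\Omega^{[1]}_R$ has rank
$\dim X$ rather than two.

Kawakami and Sato treat $R$ by means of the classification of strongly $F$-regular
surface singularities with imperfect residue fields \cite{KS26}, the minimal model
program, and a theory of Campana differentials over imperfect fields.

The closest work to ours is Kawakami's recent proof
\cite[Sections 3 and 4]{Kaw26b}, which needs no classification. As outlined in
\cite[Section 1.5]{Kaw26b}, it has four steps.
\begin{enumerate}
\item[(i)] The contraction operators of Bezrukavnikov and Kaledin \cite{BeKa} are
used to prove that $C$ is surjective on $(n-1)$-forms of an $F$-pure $n$-fold.
\item[(ii)] One lifts a $p$-basis of the residue field to $R$, adjoins $p$-th roots
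of the lifts, and shows that this cover is $F$-pure and $F$-rational.
\item[(iii)] Iterated contractions on the cover lead from $(n-1)$-forms to
one-forms.
\item[(iv)] One returns to $R$ by varying the lifts, using the position of the
image of Frobenius relative to the socle of the local cohomology of the cover.
\end{enumerate}

\subsection{Strategy of the proof}
We keep the reduction to codimension two, but prove a different statement there.
It says that a local cohomology class with zero differential is a $p$-th power.

\begin{theo}\label{thm:C}
Let $(R,\m)$ be a two-dimensional normal local domain, essentially of finite type
over a perfect field of characteristic $p>0$. If $R$ is $F$-pure and $F$-rational,
then the sequence
\begin{equation}\label{eq:main}
H^2_\m(R)\xrightarrow{\;F\;}H^2_\m(R)\xrightarrow{\;d\;}H^2_\m(\Omega^1_R)
\end{equation}
is exact.
\end{theo}

For a closed point of a surface over a perfect field, this follows from a count of
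Euler characteristics (Proposition \ref{prop:surface}). In general, let
$t=(t_1,\dots,t_r)$ lift a $p$-basis of the residue field. After base change to the
perfect closure of $k(t)$, the ring $R$ becomes a local ring of such a surface, and
the equation $d\zeta=0$ is preserved. Hence $\zeta$ is a polynomial in $t$ with
coefficients in the image of $F$. Replacing one $t_l$ by $t_l+h$, for a single
well-chosen $h\in\m$, shows that this polynomial is constant.

Steps (i) and (iii) thus disappear, and $F$-rationality is used only on $R$ itself.
Apart from the Cartier isomorphism and standard duality, the one substantial tool
is the resolution of surface singularities. It serves only to make a
compactification smooth away from the point under study.

The ideas of making an inseparable base change along $t$, varying $t$, and testing
on the socle are due to Kawakami \cite{Kaw26b}. In particular,
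Lemma \ref{lem:socle} is a variant of \cite[Lemma 4.1]{Kaw26b}. We also claim no
novelty for surfaces, on which the surjectivity of $C$ is
\cite[Theorem C]{Kaw26b}. That result does not apply directly at a point of
codimension two \cite[Remark 1.3]{Kaw26b}. Our contribution is to show that the
surface case does suffice once it is put in the form \eqref{eq:main}.
Section \ref{sec:extend} follows \cite{Kaw26a,KS25}, and we include its proofs so
that no result of these three papers is assumed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}
We fix a perfect field $k$ of characteristic $p>0$. In this section $X$ is a normal
variety over $k$ and $(R,\m)$ is the local ring at any point of $X$.
\begin{itemize}
\item $F$ is the absolute Frobenius, and $R^p\subset R$ is the subring of $p$-th
powers.
\item Differentials are taken over $\mathbb{F}_p$, or equivalently over any perfect
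subfield.
\item For a sequence $t=(t_1,\dots,t_r)$, the symbol $t^a$ runs over the monomials
$t_1^{a_1}\cdots t_r^{a_r}$ with $0\le a_l<p$. A sequence in a field $\kappa$ is a
\emph{$p$-basis} if these monomials form a basis of $\kappa$ over $\kappa^p$. For
$\kappa$ finitely generated over $k$, a $p$-basis is the same as a separating
transcendence basis \cite[\S 26]{Mat}.
\item If $U=\Spec R\setminus\{\m\}$, then $H^2_\m(M)=H^1(U,\widetilde M)$ for every
$R$-module $M$. An additive map of sheaves, such as $F$ or $d$, induces a map on
these groups, which we denote by the same letter.
\end{itemize}

\subsection{Cartier operator}
On the smooth locus of $X$, let $B\Omega^i\subset Z\Omega^i\subset F_*\Omega^i$ be
the sheaves of locally exact forms and of closed forms. The Cartier operator $C$
induces an isomorphism $Z\Omega^i/B\Omega^i\cong\Omega^i$. It satisfies
$C(g^p\beta)=gC(\beta)$ and $C(\dlog g)=\dlog g$; see \cite[Section 1.3]{BrKu}.
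Square brackets denote the pushforwards of these sheaves to $X$, which are coherent
and reflexive. We have exact sequences
\begin{gather}
0\to B\Omega^{[1]}_X\to Z\Omega^{[1]}_X\xrightarrow{\;C\;}\Omega^{[1]}_X,
\label{eq:C}\\
0\to Z\Omega^{[1]}_X\to F_*\Omega^{[1]}_X\xrightarrow{\;d\;}B\Omega^{[2]}_X,
\label{eq:d}
\end{gather}
whose last maps are surjective on the smooth locus. On that locus $d$ identifies
$F_*\sO_X/\sO_X$ with $B\Omega^{[1]}_X$. The two sheaves therefore agree wherever
the former is reflexive.

On the canonical sheaf $\omega_X=\Omega^{[\dim X]}_X$, the operator $C$ is the
trace of Frobenius. That is, we have an isomorphism
\begin{equation}\label{eq:duality}
F_*\omega_X\xrightarrow{\;\sim\;}\mathcal{H}om_{\sO_X}(F_*\sO_X,\omega_X),
\qquad \theta\longmapsto\bigl(g\mapsto C(g\theta)\bigr).
\end{equation}
This holds on the smooth locus by \cite[Section 1.3]{BrKu}, and on $X$ by
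reflexivity.

\subsection{\texorpdfstring{$F$}{F}-splitting}\label{sub:split}
A \emph{splitting} of $R$ is an additive map $\sigma\colon R\to R$ with
$\sigma(g^pg')=g\sigma(g')$ and $\sigma(1)=1$. The ring $R$ is
\begin{itemize}
\item \emph{$F$-pure} if it has a splitting;
\item \emph{$F$-rational} if it is Cohen--Macaulay and, for each nonzero $c\in R$,
we have $C^e(c\,\omega_R)=\omega_R$ for some $e>0$;
\item \emph{strongly $F$-regular} if, for each nonzero $c\in R$, the $R$-linear map
$R\to F^e_*R$ sending $1$ to $c$ splits for some $e>0$.
\end{itemize}
A variety has one of these properties if all its local rings do. Regular local
rings are strongly $F$-regular, and strongly $F$-regular rings are $F$-pure and
$F$-rational. We refer to \cite[Section 3]{TW} for these facts and for the above
form of $F$-rationality.

If $X$ is $F$-pure, then $F_*\sO_X/\sO_X$ is locally a direct summand of
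$F_*\sO_X$, so it is reflexive. Moreover, \eqref{eq:duality} applied to the maps
$g\mapsto\sigma(g)\theta$ shows that every local section $\theta$ of $\omega_X$ is
locally in the image of $C$. So for an $F$-pure $X$ of dimension $n$ we have exact
sequences
\begin{equation}\label{eq:pure}
\begin{gathered}
0\to\sO_X\to F_*\sO_X\to B\Omega^{[1]}_X\to0,\\
0\to B\Omega^{[n]}_X\to F_*\omega_X\to\omega_X\to0 .
\end{gathered}
\end{equation}

\subsection{Quasi-\texorpdfstring{$F$}{F}-injectivity}\label{sub:quasi}
This subsection is needed only for Theorem \ref{thm:B}. For $e\geq1$, let $\cB_e$
be the cokernel of the Frobenius $W_e\sO_X\to F_*W_e\sO_X$ on Witt vectors. Pushout
along $W_e\sO_X\to\sO_X$ gives an exact sequence of coherent $\sO_X$-modules
\begin{equation}\label{eq:Q}
0\to\sO_X\to Q_e\to\cB_e\to0
\end{equation}
\cite[Propositions 2.9 and 3.6]{QFS1}. Here $Q_1=F_*\sO_X$, and \eqref{eq:Q} is the
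pullback of the sequence for $e=1$ along the restriction
$\rho\colon\cB_e\to\cB_1$. The map $\rho$ is surjective with kernel
$F_*\cB_{e-1}$.

We call $R$ \emph{quasi-$F$-injective} if, for some $e$, all the maps
$H^i_\m(R)\to H^i_\m(Q_e)$ are injective. An $F$-rational ring has this property
with $e=1$. By local duality the property passes to localizations, so
hypothesis (2) of Theorem \ref{thm:B} follows from the corresponding hypothesis of
\cite{KS25}, which is phrased at closed points.

Let $Z_e\Omega^{[1]}_X\subset F^e_*\Omega^{[1]}_X$ consist of the forms $\beta$ for
which $\beta,C\beta,\dots,C^{e-1}\beta$ are all closed, and let
$B_e\Omega^{[1]}_X$ be the kernel of $C^e$ on it. On the smooth locus, Serre's
isomorphism $\cB_e\cong B_e\Omega^{1}$ turns $\rho$ into $C^{e-1}$; see
\cite[Lemma 6.7]{QFS2}.

\section{Extending one-forms}\label{sec:extend}

Here we assume Theorem \ref{thm:C} and derive Theorems \ref{thm:A} and
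\ref{thm:B}. We begin with Kawakami's criterion.

\begin{prop}[{\cite[Theorem A]{Kaw26a}}]\label{prop:criterion}
Let $X$ be a normal variety over $k$ for which
$C\colon Z\Omega^{[1]}_X\to\Omega^{[1]}_X$ is surjective. Then the logarithmic
extension theorem for one-forms holds on $X$.
\end{prop}

\begin{proof}
We may take $X$ affine. Put $M=H^0(X,\Omega^{[1]}_X)$, and let $f\colon Y\to X$ and
$E$ be as in the introduction. It suffices to check that the elements of $M$ are
logarithmic at each codimension one point $y$ of the simple normal crossing locus
of $(Y,E)$. If $y\notin E$, then $f$ is an isomorphism near $y$ and there is
nothing to prove.

Let $y\in E$, and let $v$ be the valuation of $\sO_{Y,y}$. Choose a uniformizer
$x_1$ and units $x_2,\dots,x_n$ lifting a $p$-basis of the residue field. The forms
$\dlog x_i$ are a basis of $\Omega^1_Y(\log E)_y$. For a rational form
$\beta=\sum_i g_i\dlog x_i$, put $v(\beta)=\min_i v(g_i)$. We must show that
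$v\geq0$ on $M$.

The $x_i$ form a $p$-basis of $k(X)$. If we write $g_i=\sum_a g_{i,a}^px^a$, then
by the choice of the $x_i$,
\[
v(g_i)=\min_a\bigl(p\,v(g_{i,a})+a_1\bigr)\le p\,v(g_{i,0}).
\]
Suppose that $\beta$ is closed. For $a\ne0$, the component
$x^a\sum_i g_{i,a}^p\dlog x_i$ is then killed by wedging with
$\sum_i a_i\dlog x_i$. It is therefore a $k(X)^p$-multiple of $d(x^a)$, and so it
is exact. Hence $C\beta=\sum_i g_{i,0}\dlog x_i$, and $v(C\beta)\geq v(\beta)/p$.

Since $M$ is finitely generated, $v$ has a minimum $\mu$ on $M$. Every element of
$M$ is $C\beta$ for a closed $\beta\in M$. Thus $\mu\geq\mu/p$, which gives
$\mu\geq0$.
\end{proof}

\begin{lem}\label{lem:obstruction}
Let $X$ be a normal variety over $k$ whose two-dimensional local rings are $F$-pure
and $F$-rational. Suppose that $C\colon Z\Omega^{[1]}_X\to\Omega^{[1]}_X$ has
nonzero cokernel, and let $(R,\m)$ be the local ring at a generic point of its
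support. Then $\dim R\geq3$, and \eqref{eq:C} induces a nonzero connecting map
\[
\delta\colon\Omega^{[1]}_R\to H^2_\m(B\Omega^{[1]}_R).
\]
\end{lem}

\begin{proof}
We have $\dim R\geq2$, because $X$ is smooth in codimension one. On the punctured
spectrum $U$ of $R$, the sequence \eqref{eq:C} is short exact. Its terms are
reflexive, so cohomology on $U$ gives an exact sequence
\[
Z\Omega^{[1]}_R\xrightarrow{\;C\;}\Omega^{[1]}_R\xrightarrow{\;\delta\;}
H^2_\m(B\Omega^{[1]}_R)\to H^2_\m(Z\Omega^{[1]}_R).
\]
In particular $\delta\ne0$. Suppose that $\dim R=2$. Then $U$ lies in the smooth
locus, so
\[
H^2_\m(B\Omega^{[1]}_R)=H^2_\m(R)/F(H^2_\m(R))
\quad\text{and}\quad
H^2_\m(\Omega^{[1]}_R)=H^2_\m(\Omega^1_R).
\]
By Theorem \ref{thm:C}, the first group injects into the second. This injection
factors through $H^2_\m(Z\Omega^{[1]}_R)$, which forces $\delta=0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
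By Proposition \ref{prop:criterion}, it is enough to show that $C$ is surjective.
If it is not, take $R$ as in Lemma \ref{lem:obstruction}. The module
$B\Omega^{[1]}_R=F_*R/R$ is a direct summand of $F_*R$, which has depth
$\dim R\geq3$. Hence $H^2_\m(B\Omega^{[1]}_R)=0$, contradicting $\delta\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The sheaf $\cB_1=F_*\sO_X/\sO_X$ is reflexive at points of codimension at most two
by (1), and has depth at least two at all other points by (3). It is therefore
reflexive. By induction so is every $\cB_e$, and hence $\cB_e=B_e\Omega^{[1]}_X$.

Suppose that $C$ is not surjective, and take $R$ and $\delta$ as in
Lemma \ref{lem:obstruction}. On the punctured spectrum of $R$ we can take
successive local preimages under $C$, so the sequence
\[
0\to\cB_e\to Z_e\Omega^{[1]}_X\xrightarrow{\;C^e\;}\Omega^{[1]}_X\to0
\]
is exact there. It maps to \eqref{eq:C} by $C^{e-1}$ on the first two terms and the
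identity on the third. Thus, for every $e$, the map $\delta$ factors through the
first arrow in
\[
H^2_\m(\cB_e)\xrightarrow{\;\rho\;}H^2_\m(\cB_1)\longrightarrow H^3_\m(R).
\]
The second arrow is injective, since $H^2_\m(F_*R)=0$ by (3). The composite is the
connecting map of \eqref{eq:Q}. If $\dim R=3$, it vanishes for some $e$ by (2). If
$\dim R\geq4$, its target vanishes by (3). In both cases $\delta=0$, a
contradiction. Proposition \ref{prop:criterion} now gives the last assertion.
\end{proof}

\section{Lifts of \texorpdfstring{$p$}{p}-bases}\label{sec:lifts}

From now on, $(R,\m,\kappa)$ is a two-dimensional $F$-pure normal local domain,
essentially of finite type over $k$. We put $H=H^2_\m(R)$, and write
$\n=\{x^p\mid x\in\m\}$ for the maximal ideal of $R^p$.

A \emph{lift} is a sequence $t=(t_1,\dots,t_r)$ in $R$ whose image is a $p$-basis
of $\kappa$. Given a lift, we set
\[
A_t=R^p[t]=\sum_a R^p\,t^a .
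\]

\begin{lem}\label{lem:summand}
For every lift $t$, the following hold.
\begin{enumerate}
\item[\textup{(1)}] $A_t/\n A_t=\kappa$. In particular, $\m\cap A_t=\n A_t$.
\item[\textup{(2)}] The $t^a$ form a basis of $A_t$ over $R^p$, and $A_t$ is a
direct summand of $R$ as an $A_t$-module.
\item[\textup{(3)}] If $\xi_a\in H$ and $\sum_a t^aF(\xi_a)=0$, then every $\xi_a$
is zero.
\end{enumerate}
\end{lem}

\begin{proof}
The $t^a$ span $A_t/\n A_t$ over $\kappa^p$ and map to a basis of $\kappa$. This
proves (1).

Choose an $R^p$-linear retraction $\tau\colon R\to R^p$. By (1), its restriction to
$A_t$ induces a nonzero $\kappa^p$-linear map $\bar\tau\colon\kappa\to\kappa^p$.
The bilinear form $\bar\tau(xy)$ is nondegenerate because $\kappa$ is a field. So
the matrix $(\tau(t^at^b))_{a,b}$ is invertible over $R^p$. It follows that the
$t^a$ are linearly independent over $R^p$ and that
\[
R=A_t\oplus\{x\in R\mid\tau(xA_t)=0\}.
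\]
Both summands are $A_t$-modules, which proves (2).

By (2), the map $R^{\oplus p^r}\to F_*R$, $(x_a)\mapsto\sum_a t^ax_a^p$, is a split
injection of $R$-modules. Applying $H^2_\m$ gives (3).
\end{proof}

A lift $t$ maps to a separating transcendence basis of $\kappa/k$. Thus $R$
contains the rational function field $K=k(t)$, and $\kappa$ is finite over $K$.
Since $K=K^p[t]$, the ring $A_t$ is the $K$-span of $R^p$.

\begin{lem}\label{lem:basechange}
Let $t$ be a lift, and let $L$ be the perfect closure of $K=k(t)$. Then
$R_L=R\otimes_KL$ is $F$-pure, and it is the local ring of a closed point on a
normal surface over $L$.
\end{lem}

\begin{proof}
The ring map $R\otimes_KK^{1/p}\to A_t$, $x\otimes c\mapsto x^pc^p$, sends the
$R$-basis $1\otimes t^{a/p}$ to the $R^p$-basis $t^a$, so it is an isomorphism. As
a direct summand of $R$, the ring $A_t$ is normal and $F$-pure. Hence
$R\otimes_KK^{1/p}$ satisfies the standing assumptions of this section, and
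$t^{1/p}$ is a lift for it by Lemma \ref{lem:summand} (1). Repeating the argument,
we find that every $R\otimes_KK^{1/p^e}$ is a normal local domain. So is their
union $R_L$.

The ring $R_L$ is integral over $R$, so it has dimension two. It is essentially of
finite type over $L$, and its residue field is finite over $L$. It is therefore the
local ring of a closed point on a normal surface over $L$.

Finally, since $L$ is perfect, $(R_L)^p$ is the $L$-span of $R^p$, namely
$A_t\otimes_KL$. An $A_t$-linear retraction $R\to A_t$ thus induces an
$(R_L)^p$-linear retraction $R_L\to(R_L)^p$.
\end{proof}

\section{Closed local cohomology classes in dimension two}

We now prove Theorem \ref{thm:C}, keeping the notation of
Section \ref{sec:lifts}.

\subsection{Surfaces over a perfect field}

\begin{prop}\label{prop:surface}
Let $x$ be an $F$-pure closed point of a normal surface $S$ over a perfect field
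$L$ of characteristic $p$. Then \eqref{eq:main} is exact for the ring $\sO_{S,x}$.
\end{prop}

\begin{proof}
A normal surface has a resolution that is an isomorphism over its regular locus
\cite{Lip}. Take a normal compactification of an affine neighborhood of $x$, and
resolve its singular points other than $x$. In this way we may assume that $S$ is
proper over $L$ and smooth outside $x$. In particular, $S$ is $F$-pure.

As $F$ is finite and $L$ is perfect, $\chi(F_*\mathcal G)=\chi(\mathcal G)$ for
every coherent sheaf $\mathcal G$ on $S$. So \eqref{eq:pure} gives
\[
\chi(B\Omega^{[1]}_S)=\chi(B\Omega^{[2]}_S)=0 .
\]
The cokernels of $C$ in \eqref{eq:C} and of $d$ in \eqref{eq:d} are supported at
$x$. Let $\ell_1$ and $\ell_2$ be their dimensions over $L$. The two sequences
give, respectively,
\[
\chi(Z\Omega^{[1]}_S)=\chi(\Omega^{[1]}_S)-\ell_1
\qquad\text{and}\qquad
\chi(Z\Omega^{[1]}_S)=\chi(\Omega^{[1]}_S)+\ell_2 .
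\]
Hence $\ell_1=\ell_2=0$, and both sequences are short exact. Their last terms are
reflexive, so $H^1_x$ vanishes on them. Therefore both maps
\[
H^2_x(B\Omega^{[1]}_S)\to H^2_x(Z\Omega^{[1]}_S)\to H^2_x(F_*\Omega^{[1]}_S)
\]
are injective. By \eqref{eq:pure}, the first group is the cokernel of $F$ on
$H^2_x(\sO_S)$, and the composite is the map induced by $d$.
\end{proof}

\begin{cor}\label{cor:polynomial}
Let $\zeta\in H$ satisfy $d\zeta=0$. Then $\zeta\in\sum_a t^aF(H)$ for every
lift $t$.
\end{cor}

\begin{proof}
Let $K$, $L$ and $R_L$ be as in Lemma \ref{lem:basechange}. The subspace
$G=\sum_a t^aF(H)$ of $H$ is the $K$-span of $F(H)$. By flat base change, the top
local cohomology of $R_L$ is $H\otimes_KL$. Frobenius acts on it by
$\xi\otimes c\mapsto F(\xi)\otimes c^p$, so its image is $G\otimes_KL$.

By functoriality of $d$, we have $d(\zeta\otimes1)=0$ in
$H^2_\m(\Omega^1_{R_L})$. Proposition \ref{prop:surface} applies to $R_L$ by
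Lemma \ref{lem:basechange}, and gives $\zeta\otimes1\in G\otimes_KL$. Hence
$\zeta\in G$.
\end{proof}

\subsection{Frobenius on the socle}
Fix a $\kappa$-basis $\eta_1,\dots,\eta_s$ of the socle
$\{\eta\in H\mid\m\eta=0\}$. Note that $\n$ kills every $F(\eta_j)$. The next lemma
is the only step in the proof of Theorem \ref{thm:C} that uses $F$-rationality.

\begin{lem}[{cf.~\cite[Lemma 4.1]{Kaw26b}}]\label{lem:socle}
Assume that $R$ is also $F$-rational. For each $i$ there is an element $h\in\m$
such that
\[
h\sum_j g_jF(\eta_j)\ne0
\qquad\text{for all } g_1,\dots,g_s\in R \text{ with } g_i\notin\m .
\]
In particular, if $\sum_j g_jF(\eta_j)=0$, then every $g_j$ lies in $\m$.
\end{lem}

\begin{proof}
By local duality \cite[Section 3.5]{BH}, the module $H^2_\m(\omega_R)$ is an
injective hull of $\kappa$, and multiplication identifies $H$ with
$\Hom_R(\omega_R,H^2_\m(\omega_R))$. The socle of $H$ is thus dual to
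$\omega_R/\m\omega_R$. Choose $\theta\in\omega_R$ with $\eta_i\theta\ne0$ and
$\eta_j\theta=0$ for $j\ne i$. We claim that there are a splitting $\sigma$ and an
element $h\in\m$ with
\begin{equation}\label{eq:h}
C(gh\theta)=\sigma(g)\,\theta\qquad\text{for all }g\in R.
\end{equation}

Start with any splitting $\sigma$. By \eqref{eq:duality}, and because $\omega_R$
has rank one, there is a unique $h\in\Frac(R)$ satisfying \eqref{eq:h}. At a prime
$\p$ of height one, write $\theta=u\theta_0$, where $\theta_0$ generates
$\omega_{R_\p}$ and $u\in R_\p$. By \eqref{eq:duality} again, there is
$h_0\in R_\p$ with $C(gh_0\theta_0)=\sigma(g)\theta_0$ for all $g$. Multiplying
this equation by $u$ shows that $h=u^{p-1}h_0\in R_\p$. Since $R$ is normal,
$h\in R$.

If $h\in\m$, the claim holds. Otherwise $C(\m\theta)=\sigma(\m)\theta$. The
submodule $\m\theta$ of $\omega_R$ is proper and contains $c\,\omega_R$ for some
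$c\ne0$, so by $F$-rationality it is not stable under $C$. Hence the ideal
$\sigma(\m)$ is not contained in $\m$, and $\sigma(z)=1$ for some $z\in\m$.
Replacing $\sigma$ by $g\mapsto\sigma(zg)$ and $h$ by $zh$ proves the claim.

Now let $g_i$ be a unit. After dividing by it, we may assume that $g_i=1$. In
$H^2_\m(\omega_R)$ we then have
\[
C\Bigl(h\sum_j g_jF(\eta_j)\,\theta\Bigr)
=\sum_j\eta_j\,C(g_jh\theta)
=\sum_j\sigma(g_j)\,\eta_j\theta
=\eta_i\theta\ne0. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

\begin{proof}
Clearly $F(H)\subset\ker d$. A splitting $\sigma$ of $R$ induces a left inverse of
$F$ on $H$, so we have a decomposition of $R^p$-modules
\[
\ker d=F(H)\oplus(\ker d\cap\ker\sigma).
\]
Suppose that the second summand is nonzero. Each of its elements is killed by a
power of $\n$, so we can find a class $\zeta$ with
\[
d\zeta=0,\qquad \n\zeta=0,\qquad \zeta\notin F(H).
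\]

For any lift $t$, Corollary \ref{cor:polynomial} gives
$\zeta=\sum_a t^aF(\xi_a)$ with $\xi_a\in H$. For $x\in\m$ we have
$\sum_a t^aF(x\xi_a)=x^p\zeta=0$, so every $\xi_a$ lies in the socle by
Lemma \ref{lem:summand} (3). Therefore
\begin{equation}\label{eq:every}
\zeta\in\sum_j A_t\,F(\eta_j)\qquad\text{for every lift }t.
\end{equation}

Fix one lift $t$ and write
\[
\zeta=\sum_j P_j(t)\,F(\eta_j),
\]
where $P_j\in R^p[T_1,\dots,T_r]$ has degree less than $p$ in each variable. Since
$\zeta\notin F(H)$, some $P_i$ has a nonconstant monomial whose coefficient is not
in $\n$. Let $T_l$ be a variable occurring in this monomial. Then
$\partial P_i/\partial T_l$ is nonzero modulo $\n$. Its value at $t$ is a unit,
because the $t^a$ are linearly independent in $\kappa$ over $\kappa^p$.

Take $h\in\m$ as in Lemma \ref{lem:socle} for this $i$, and let $t'$ be the lift
obtained from $t$ by replacing $t_l$ with $t_l+h$. By the binomial formula,
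\[
P_j(t')-P_j(t)=hg_j
\quad\text{for some }g_j\in R\text{ with }
g_j\equiv\frac{\partial P_j}{\partial T_l}(t)\pmod{\m}.
\]
In particular, $g_i$ is a unit.

By \eqref{eq:every} for $t'$, we can also write $\zeta=\sum_j f_jF(\eta_j)$ with
$f_j\in A_{t'}$. Comparing the two expressions for $\zeta$ and using the last
assertion of Lemma \ref{lem:socle}, we get
\[
f_j\equiv P_j(t)\equiv P_j(t')\pmod{\m}.
\]
Thus $f_j-P_j(t')$ lies in $\m\cap A_{t'}=\n A_{t'}$, and so it kills $F(\eta_j)$.
It follows that $\zeta=\sum_j P_j(t')F(\eta_j)$. Subtracting the first expression
for $\zeta$ gives
\[
h\sum_j g_jF(\eta_j)=0,
\]
which contradicts the choice of $h$.
\end{proof}

\end{document}
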